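\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dol}{\$}
\newcommand{\test}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\load}{load}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Finite-to-One Restrictions of Factor Codes]{Finite-to-One Restrictions of Factor Codes\\ to Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a factor code from an irreducible shift of finite type $X$ onto a shift $Y$. Marcus, Petersen and Williams showed in 1984 that $X$ always contains a sofic shift on which $\pi$ is finite-to-one and onto, but need not contain a shift of finite type with this property. Han, Marcus and Wu asked for checkable necessary and sufficient conditions for such a shift of finite type to exist. We prove that there are none: the problem is undecidable, already for codes from the full $3$-shift onto the full $2$-shift. It is also undecidable among codes under which the measure of maximal entropy on $Y$ lifts to a fully supported Markov measure.

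In the other direction, we prove that such a shift of finite type exists whenever every periodic point of $X$ can be altered in finitely many coordinates without changing its image. Allowing finitely many exceptional points already makes the problem undecidable.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\begin{thm}[Undecidability]
\label{thm:main}
There is no algorithm which, given a mixing shift of finite type $X$ and a one-block factor code $\pi$ from $X$ onto a full shift $Y$, decides whether there is a shift of finite type $Z\subseteq X$ such that
\[
\pi|_Z\colon Z\to Y \text{ is finite-to-one and onto.}
\]
This remains true if the input is promised to have both of the following properties.
\begin{enumerate}[\upshape(i)]
\item The uniform Bernoulli measure on $Y$ is the image of a fully supported stationary Markov measure on $X$.
\item For all but finitely many $x\in X$, there is a point $x'\ne x$ in $X$ with $\pi(x')=\pi(x)$ that differs from $x$ in only finitely many coordinates.
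\end{enumerate}
\end{thm}

We abbreviate `shift of finite type' to \textbf{SFT}. For any factor code $\pi\colon X\to Y$, we call an SFT $Z$ as in Theorem~\ref{thm:main} a \textbf{finite-to-one restriction} of $\pi$. A point $x$ that has no companion $x'$ as in (ii) is called \textbf{rigid}.

\begin{remark}
The requirement that $Z$ be of finite type is essential. Marcus, Petersen and Williams~\cite[Proposition~3.2]{MPW} proved that a sofic $Z$ always exists, and in the same paper they found a code with no finite-to-one restriction. Han, Marcus and Wu~\cite{HMW} posed the problem of finding checkable necessary and sufficient conditions for the existence of a finite-to-one restriction (their property P2). They solved it for a family of codes modelled on that counterexample, the standard codes on spoke graphs. Theorem~\ref{thm:main} settles the general problem negatively.
\end{remark}

\begin{remark}
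If `finite-to-one' is replaced by `one-to-one' then the problem becomes decidable, by a theorem of Salo and T\"orm\"a~\cite[Theorem~1]{ST}. Corollary~\ref{cor:related} below shows that asking for one-to-one only on doubly transitive points does not have this effect.
\end{remark}

\begin{remark}
\label{rem:markov}
A finite-to-one restriction always yields a Markov lift of the measure of maximal entropy~\cite[Proposition~4.2]{HMW}, and in the counterexample of~\cite{MPW} there is no such lift. Property (i) says that this obstruction is absent from all of our instances. Example~\ref{ex:triangle} in Section~\ref{sec:examples} shows, on a graph with four vertices, how a Markov lift can exist without a finite-to-one restriction.
\end{remark}

The exceptional points in (ii) cannot be dispensed with.

\begin{thm}[Existence]
\label{thm:exists}
Let $\pi$ be a factor code on an SFT $X$. If no periodic point of $X$ is rigid, then $\pi$ has a finite-to-one restriction.
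\end{thm}

A surjective sliding block code from a full shift to itself is always finite-to-one. The next result therefore concerns the smallest alphabets for which the question is non-trivial.

\begin{cor}[Full shifts]
\label{cor:full}
It is undecidable whether a given surjective sliding block code $\{0,1,2\}^\Z\to\{0,1\}^\Z$ has a finite-to-one restriction.
\end{cor}

\begin{cor}[Related properties]
\label{cor:related}
For inputs as in Theorem~\ref{thm:main}, satisfying {\upshape(i)} and {\upshape(ii)}, each of the following is undecidable.
\begin{enumerate}[\upshape(a)]
\item The code $\pi$ is almost invertible and onto on some irreducible SFT $Z\subseteq X$.
\item Some SFT $Z\subseteq X$ has $\pi(Z)=Y$ and $h(Z)=h(Y)$.
\item The uniform Bernoulli measure on $Y$ is the image of an irreducible stationary Markov measure on $X$, of any order, with the same entropy.
\end{enumerate}
Moreover, among inputs that have a finite-to-one restriction, its least possible memory is not bounded by any computable function of the input.
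\end{cor}

\subsection*{The construction}

We take $X$ to be the space of bi-infinite paths in a finite labelled graph, and $\pi$ to be the labelling. An SFT $Z\subseteq X$ has some finite memory $N$. When a path goes $N$ times round a loop, the rules of $Z$ cannot relate what came before to what comes afterwards. Suppose that $p_i$ and $q_i$ are vertices that each carry a single loop. Then $Z$ determines a regular language $L_i$, consisting of the words that it allows to be read between a long stay at $p_i$ and a long stay at $q_i$, and $L_i$ does not depend on the rest of the path.

We arrange that certain words have exactly two routes through the graph, one through $p_i$ and $q_i$ and one through $p_j$ and $q_j$. A finite-to-one restriction must keep exactly one route. If the two routes pause at different places, this gives a constraint of the form
\begin{equation}
\label{eq:intro}
\alpha w\beta\in L_i \iff w\notin L_j \qquad\text{for all } w,
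\end{equation}
where $\alpha$ and $\beta$ are fixed words. Finite systems of such constraints can express the word problem for finite semigroups, which Gurevich~\cite{Gurevich} proved to be undecidable.

To pass from a solution of the constraints back to an SFT, we provide two copies of almost every edge. The choice of copy is invisible in $Y$, and we use it to record the state of an automaton that recognises $L_i$. Finally, property (i) holds because a measure is not obliged to choose between the two routes: it can give each of them weight $1/2$.

\subsection*{Organisation of the paper}

Section~\ref{sec:background} fixes terminology and describes earlier work. Section~\ref{sec:systems} treats systems of constraints of the form~\eqref{eq:intro}, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Theorem~\ref{thm:exists} and the corollaries are proved in Section~\ref{sec:variants}; the proof of Theorem~\ref{thm:exists} needs only Section~\ref{sec:background}. Section~\ref{sec:examples} contains three examples.

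\section{Labelled graphs, restrictions and Markov lifts}
\label{sec:background}

Our conventions are those of Lind and Marcus~\cite{LM}. Shift spaces are two-sided, $h$ denotes entropy, and a \textbf{factor code} is a surjective sliding block code. An SFT $Z$ has \textbf{memory} $N$ if it contains every sequence all of whose blocks of length $N+1$ occur in $Z$. The image of an SFT under an injective sliding block code is an SFT. A factor code is \textbf{almost invertible} if every doubly transitive point has exactly one preimage. We write $\eps$ for the empty word, and use the standard closure properties of regular languages without comment.

For a finite directed graph $G$, let $X_G$ be the SFT of bi-infinite edge paths. A labelling of the edges defines a one-block code on $X_G$, and up to conjugacy every factor code on an SFT has this form. Two finite paths are \textbf{parallel} if they have the same initial vertex, terminal vertex and label. (A pair of distinct parallel paths is usually called a \emph{diamond}.)

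\begin{lem}
\label{lem:bounded}
Let $G$ be a labelled graph with $n$ vertices and let $Z\subseteq X_G$ be a shift space. If no two distinct parallel paths both occur in $Z$, then the labelling is at most $n^2$-to-one on $Z$.
\end{lem}

\begin{proof}
Any $n^2+1$ distinct points with the same label have distinct restrictions to some finite interval. Two of these restrictions have the same endpoints, so they are parallel.
\end{proof}

\begin{remark}
One may read `finite-to-one' as saying either that all fibres are finite or that their sizes are bounded. Our constructions give the second property and our converse arguments use only the first.
\end{remark}

\begin{remark}
In~\cite{MPW} and~\cite{HMW} a factor code is viewed as a deterministic channel. An input measure achieves the capacity of the channel precisely when its image is the measure of maximal entropy on $Y$. In these terms, Corollary~\ref{cor:related}(c) says that even when a Markov input is known to achieve capacity, one cannot decide whether some Markov input does so without losing entropy. Codes with property (i) are \emph{Markovian} in the sense of Boyle and Tuncel~\cite{BT}. It is conjectured in~\cite{HMW} that for standard codes on spoke graphs a Markov lift exists only if a finite-to-one restriction does. Our graphs are not spoke graphs, and we do not address that conjecture.
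\end{remark}

\begin{remark}
A different problem arises if surjectivity is given up. MacDonald~\cite{MacDonald} characterised, for mixing $X$, the shifts of entropy strictly below $h(Y)$ that have a copy in $X$ on which $\pi$ is injective. The present paper concerns the boundary case, in which the image must be all of $Y$.
\end{remark}

\section{Quotient systems and finite semigroups}
\label{sec:systems}

For a finite alphabet $B$, let $B^{\ge2}$ be the set of words of length at least two.

\begin{dfn}[Quotient system]
A \textbf{quotient system} over $B$ is a finite simple graph without isolated vertices, whose vertices are called \textbf{types} and whose edges are called \textbf{tests}, in which each test is given an orientation and a pair of words $\alpha,\beta\in B^*$. We write such a test as $i\test{\alpha,\beta}j$. A \textbf{solution} is a family of regular languages $L_i\subseteq B^{\ge2}$, one for each type, such that for every test $i\test{\alpha,\beta}j$ and every $w\in B^{\ge2}$,
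\begin{equation}
\label{eq:test}
\text{exactly one of}\quad \alpha w\beta\in L_i \quad\text{and}\quad w\in L_j \quad\text{holds.}
\end{equation}
\end{dfn}

It will matter that the graph is simple, so that two types share at most one test.

\begin{thm}[Gurevich~\cite{Gurevich}]
\label{thm:gurevich}
There is no algorithm which, given a finite alphabet $A$ and words $u_0,v_0,\dots,u_n,v_n\in A^+$, decides whether there is a homomorphism $\varphi$ from $A^+$ to a finite semigroup such that
\begin{equation}
\label{eq:separate}
\varphi(u_k)=\varphi(v_k)\ \text{ for } 1\le k\le n, \qquad\text{and}\qquad \varphi(u_0)\ne\varphi(v_0).
\end{equation}
\end{thm}

A test can alter a word only at its ends. To apply a relation in the middle of a word we first rotate the word, a device that goes back to Post~\cite{Post}.

\begin{prop}
\label{prop:systems}
It is undecidable whether a quotient system has a solution.
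\end{prop}

\begin{proof}
Take an instance of the problem in Theorem~\ref{thm:gurevich}, and let $B=A\sqcup\{\dol\}$. Consider the following conditions on a language $L\subseteq B^{\ge2}$, each required for all $w\in B^{\ge2}$:
\begin{align}
aw\in L&\iff wa\in L &&(a\in A),\label{eq:rot}\\
u_kw\in L&\iff v_kw\in L &&(1\le k\le n),\label{eq:rel}\\
u_0\dol w\dol\in L&\iff v_0\dol w\dol\notin L.\label{eq:sep}
\end{align}
We claim that some regular $L$ satisfies them if and only if some $\varphi$ satisfies~\eqref{eq:separate}.

Suppose that $\varphi$ is given. Adjoin an identity to the semigroup, and extend $\varphi$ to $A^*$. If a word contains $\dol$, let $y$ be its part before the first $\dol$ and $x$ its part after the last $\dol$, and call $\varphi(xy)$ its \emph{value}. Let $L$ consist of the words in $B^{\ge2}$ that contain $\dol$ and have value $\varphi(u_0)$. This language is regular. If $w$ does not contain $\dol$, then both sides of~\eqref{eq:rot} and~\eqref{eq:rel} are false. Otherwise the two words being compared have the same value. The two words in~\eqref{eq:sep} have values $\varphi(u_0)$ and $\varphi(v_0)$, so~\eqref{eq:sep} also holds.

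Conversely, suppose that $L$ is given, and let $L'=\{x\in A^*: x\dol^4\in L\}$, which is regular. For $x,y\in A^*$ and $1\le k\le n$, conditions~\eqref{eq:rot} and~\eqref{eq:rel} give
\[
xu_ky\dol^4\in L\iff u_ky\dol^4x\in L\iff v_ky\dol^4x\in L\iff xv_ky\dol^4\in L.
\]
So $u_k$ and $v_k$ have the same image in the syntactic monoid of $L'$, which is finite. By~\eqref{eq:sep} with $w=\dol^2$, exactly one of $u_0$ and $v_0$ belongs to $L'$, so their images differ. This proves the claim.

It remains to express the conditions as a quotient system. Start with one type $o$, whose language will be $L$. Each of the conditions in~\eqref{eq:rot} and~\eqref{eq:rel} has the form $\alpha w\beta\in L\iff\alpha'w\beta'\in L$. For each of them add three new types $i,j,l$ and the four tests
\[
o\test{\alpha,\beta}i,\qquad o\test{\alpha',\beta'}j,\qquad i\test{\eps,\eps}l,\qquad j\test{\eps,\eps}l.
\]
Given a regular $L_o$, the first two tests determine regular languages $L_i$ and $L_j$. The last two can be met precisely when $L_i=L_j$, which is the required condition. For~\eqref{eq:sep} add two new types $i,j$ and the three tests
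\[
o\test{u_0\dol,\ \dol}i,\qquad o\test{v_0\dol,\ \dol}j,\qquad i\test{\eps,\eps}j.
\]
These can be met precisely when $L_o$ satisfies~\eqref{eq:sep}. The resulting graph is simple and has no isolated vertices.
\end{proof}

\section{Proof of main result}
\label{sec:proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Fix a quotient system over a non-empty alphabet $B$, with set of types $I$ and set of tests $T$. In Section~\ref{ss:graph} we compute from it a labelled graph $G$ whose labelling $\pi$ maps the mixing SFT $X=X_G$ onto a full shift $Y$, and we check property (ii). Property (i) is proved in Section~\ref{ss:markov}. In Sections~\ref{ss:only} and~\ref{ss:if} we show that $\pi$ has a finite-to-one restriction if and only if the system has a solution. Theorem~\ref{thm:main} then follows from Proposition~\ref{prop:systems}.

\subsection{Definition of the graph}
\label{ss:graph}

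Introduce new letters $0$, $\#$, and $\star_i$ for $i\in I$, and regard the tests as letters too. Put
\[
\Sigma=B\sqcup T\sqcup\{\star_i:i\in I\}\sqcup\{0\},\qquad \Lambda=\Sigma\sqcup\{\#\},\qquad Y=\Lambda^\Z.
\]
If $t$ is the test $i\test{\alpha,\beta}j$, put
\[
\alpha_{t,i}=\beta_{t,i}=\eps,\qquad \alpha_{t,j}=\alpha,\qquad \beta_{t,j}=\beta.
\]
We say that a type $i$ \textbf{reads} a word $z\in\Sigma^*$ with \textbf{core} $w$ if $z$ does not begin with $0$, and deleting all $0$s from $z$ leaves
\[
t\,\alpha_{t,i}\,w\,\beta_{t',i}\,t',
\]
where $t$ and $t'$ are tests incident to $i$ and $w\in B^{\ge2}\cup\{\star_i\}$. The word $z$ determines $t$ and $t'$, so $z$ and $i$ determine the core.

\begin{lem}
\label{lem:read}
A word $z$ is read by at most two types. If it is read by two, then they are the ends of a test $i\test{\alpha,\beta}j$, and their cores are $\alpha w\beta$ and $w$ respectively, for some $w\in B^{\ge2}$.
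\end{lem}

\begin{proof}
A type that reads $z$ is an end of both $t$ and $t'$. If there are two such types then $t=t'$, because the system is a simple graph. A word containing $\star_i$ can be read only by $i$, so both cores are in $B^{\ge2}$. The relation between them follows from the definition of $\alpha_{t,\cdot}$ and $\beta_{t,\cdot}$.
\end{proof}

Define $\load(z)=1$ if some type $i$ reads $z$ with core $\star_i$, and otherwise let $\load(z)$ be half the number of types that read $z$. Thus $\load(z)\in\{0,\frac12,1\}$. The words read by a given type form a regular language, so we can construct a complete deterministic finite automaton $\mathcal D$ over $\Sigma$ whose state after reading $z$ determines $\load(z)$.

The graph $G$ has a root vertex $r$ and is built in five steps.
\begin{enumerate}[(G1)]
\item For each type $i$, add vertices $p_i,m_i,q_i$ and an edge $p_i\to q_i$ labelled $\star_i$. For each $b\in B$, add edges $p_i\to m_i$, $m_i\to m_i$ and $m_i\to q_i$ labelled~$b$.
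\item For each type $i$ and each test $t$ incident to $i$, add a path from $r$ to $p_i$ labelled $t\alpha_{t,i}$ and a path from $q_i$ to $r$ labelled $\beta_{t,i}t\#$. The interior vertices of these paths are all new.
\item Add a loop $e$ labelled $\#$ at $r$. At every other vertex constructed so far, add a loop labelled $0$. Call these loops at $p_i$ and $q_i$ respectively $e_i$ and~$e_i'$.
\item Add the states of $\mathcal D$ that are reached by non-empty words, together with the transitions between them. We call these the \textbf{reserve} vertices. For each $c\in\Sigma$, add an edge labelled $c$ from $r$ to the state reached by $c$. From each reserve vertex whose load is less than $1$, add an edge to $r$ labelled $\#$.
\item Replace every edge by two copies with the same label, called copy $0$ and copy $1$, except for the loops $e_i$ and $e_i'$ and the edges labelled $\#$.
\end{enumerate}
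Let $X=X_G$ and let $\pi\colon X\to Y$ be the labelling.

An \textbf{excursion} is a non-empty path from $r$ to $r$ that does not visit $r$ in between. The edges that end at $r$ are exactly those labelled $\#$, so the excursions are exactly the paths from $r$ that have a label $z\#$ with $z\in\Sigma^*$. An excursion has \textbf{type} $i$ if it visits $p_i$. The remaining excursions, including $e$, are \textbf{reserve excursions}.

\begin{lem}
\label{lem:excursions}
Let $z\in\Sigma^*$. Up to the choice of copies of edges, the excursions labelled $z\#$ are as follows: one of type $i$ for each type $i$ that reads $z$, and one reserve excursion if $\load(z)<1$.
\end{lem}

\begin{proof}
Identify the two copies of each edge. An excursion of type $i$ reads its $0$s on loops, of which there is one at each of its interior vertices. Apart from these loops it consists of a path from (G2), a path from $p_i$ to $q_i$, and another path from (G2). The first and last are determined by $t$ and $t'$, and the middle one by the core. The statement about reserve excursions holds because $\mathcal D$ is complete and deterministic, and $\load(\eps)=0$.
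\end{proof}

\begin{lem}
The SFT $X$ is mixing, $\pi(X)=Y$, and $X$ has at most $2|I|+1$ rigid points.
\end{lem}

\begin{proof}
Every vertex lies on an excursion. For reserve vertices this is because every word that ends with a letter of $B$ has load $0$. So $G$ is irreducible, and the loop $e$ makes it aperiodic. By Lemma~\ref{lem:excursions} every word $z\#$ labels an excursion. Hence every word over $\Lambda$ labels a path, and $\pi(X)=Y$ by compactness.

A rigid point cannot use a duplicated edge, since we could switch to the other copy. The unduplicated edges all end at $r$, $p_i$ or $q_i$, and the only unduplicated edges that leave these vertices are $e$, $e_i$ and $e_i'$. So a rigid point repeats one of these loops forever.
\end{proof}

\subsection{The uniform measure has a Markov lift}
\label{ss:markov}

We specify the conditional law of the path given its entire label, by means of weights on the edges. These weights do not form a stochastic matrix, and we normalise them by a right eigenvector. This normalisation is that of Parry~\cite{Parry}; Crane, Holroyd and Russell~\cite{CHR} use it similarly for couplings conditioned on a whole image trajectory.

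\begin{prop}
The uniform Bernoulli measure on $Y$ is the image under $\pi$ of a fully supported stationary Markov measure on $X$.
\end{prop}

\begin{proof}
Before step (G5), give weight $\frac12$ to each edge $p_i\to m_i$, give weight $1-\load(z)$ to the edge labelled $\#$ from the reserve vertex reached by $z$, and give weight $1$ to all other edges. In step (G5), share the weight of a duplicated edge equally between its copies. The weight of a path is the product of the weights of its edges. All weights are positive, and by Lemma~\ref{lem:excursions} the excursions with any given label $z\#$ have total weight $1$.

Let $W(f)$ be the weight of the edge $f$ divided by $|\Lambda|$. The total $W$-weight of all excursions is
\[
\sum_{k\ge0}|\Sigma|^k|\Lambda|^{-k-1}=1.
\]
For a vertex $v$, let $\eta(v)$ be the total $W$-weight of the non-empty paths from $v$ that stop on their first arrival at $r$. Then $\eta(r)=1$, and $0<\eta(v)<\infty$ because $v$ lies on an excursion. Splitting off the first edge gives $\eta(v)=\sum_{f\colon v\to v'}W(f)\eta(v')$, the sum being over all edges leaving $v$. Therefore
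\[
P(f)=\frac{W(f)\,\eta(v')}{\eta(v)}\qquad(f\colon v\to v')
\]
defines a Markov chain on $G$ in which every edge has positive probability. Let $\mu$ be its stationary law on $X$.

Started at $r$, the chain performs independent excursions, each with probability equal to its $W$-weight. So an excursion has label $z\#$ with probability $|\Lambda|^{-|z|-1}$, and the successive letters are independent and uniform. Under $\mu$, the probability of a visit to $r$ during $[-k,0]$ tends to $1$ as $k\to\infty$. The strong Markov property at the first such visit shows that the letters after time $0$ are independent and uniform. The result follows by stationarity.
\end{proof}

\subsection{A restriction gives a solution}
\label{ss:only}

\begin{prop}
\label{prop:only}
If $\pi$ has a finite-to-one restriction, then the quotient system has a solution.
\end{prop}

\begin{proof}
Let $Z$ be a finite-to-one restriction, with memory $N\ge1$. Call a finite path \emph{admissible} if all its subpaths of length $N+1$ occur in $Z$, and call an excursion $\gamma$ \emph{selected} if $e^N\gamma e^N$ is admissible. The only preimage of $\#^\infty$ is $e^\infty$, so $e^\infty\in Z$. We claim that
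\begin{equation}
\label{eq:one}
\text{for each $z\in\Sigma^*$, exactly one excursion labelled $z\#$ is selected.}
\end{equation}
Every preimage of $\#^\infty z\#^\infty$ has the form $e^\infty\gamma e^\infty$ for an excursion $\gamma$ labelled $z\#$, so at least one is selected. If two distinct ones $\gamma$ and $\gamma'$ were selected, then every bi-infinite concatenation of $\gamma e^N$ and $\gamma'e^N$ would be in $Z$, and the point $(z\#^{N+1})^\infty$ would have infinitely many preimages in $Z$. This proves~\eqref{eq:one}.

For a non-empty word $x=c_1\cdots c_k$, write
\[
[x]=c_1\,0^N c_2\,0^N\cdots 0^N c_k .
\]
Let $L_i$ be the set of $w\in B^{\ge2}$ for which there is a path $\gamma$ from $p_i$ to $q_i$, labelled $[w]$, such that $e_i^N\gamma\,(e_i')^N$ is admissible. The paths $\gamma$ from $p_i$ to $q_i$ with this admissibility property form a regular language, and hence so does the set $R_i$ of their labels. Now $L_i$ is the intersection of $B^{\ge2}$ with the preimage of $R_i0^N$ under the homomorphism $b\mapsto b0^N$. So $L_i$ is regular.

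Let $t$ be a test incident to $i$ and let $w\in B^{\ge2}\cup\{\star_i\}$. The excursions of type $i$ labelled $[t\alpha_{t,i}w\beta_{t,i}t]\#$ are exactly the paths
\[
\gamma^-\,e_i^N\,\gamma\,(e_i')^N\,\gamma^+ ,
\]
where $\gamma^-$ runs from $r$ to $p_i$ with label $[t\alpha_{t,i}]$, $\gamma$ runs from $p_i$ to $q_i$ with label $[w]$, and $\gamma^+$ runs from $q_i$ to $r$ with label $[\beta_{t,i}t]\#$. Here we use that $e_i$ and $e_i'$ were not duplicated. No subpath of length $N+1$ meets two of $\gamma^-,\gamma,\gamma^+$. So this excursion is selected if and only if each of
\begin{equation}
\label{eq:three}
e^N\gamma^-e_i^N,\qquad e_i^N\gamma\,(e_i')^N,\qquad (e_i')^N\gamma^+e^N
\end{equation}
is admissible.

When $w=\star_i$, all excursions with the given label have type $i$, by Lemma~\ref{lem:excursions}. One of them is selected. Hence $\gamma^-$ and $\gamma^+$ can be chosen so that the first and third paths in~\eqref{eq:three} are admissible. The same choices are available for every $w$. Consequently, for $w\in B^{\ge2}$,
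\begin{equation}
\label{eq:member}
\begin{gathered}
\text{some excursion of type $i$ labelled $[t\alpha_{t,i}w\beta_{t,i}t]\#$ is selected}\\
\text{if and only if $w\in L_i$.}
\end{gathered}
\end{equation}

Finally, let $t$ be the test $i\test{\alpha,\beta}j$, let $w\in B^{\ge2}$, and put $z=[t\alpha w\beta t]$. Then $i$ reads $z$ with core $\alpha w\beta$, and $j$ reads $z$ with core $w$. So $\load(z)=1$, and every excursion labelled $z\#$ has type $i$ or $j$. Now~\eqref{eq:one} and~\eqref{eq:member} give~\eqref{eq:test}.
\end{proof}

\subsection{A solution gives a restriction}
\label{ss:if}

\begin{prop}
\label{prop:if}
If the quotient system has a solution, then $\pi$ has a finite-to-one restriction $Z$ that is mixing and on which $\pi$ is almost invertible.
\end{prop}

\begin{proof}
Let $(L_i)$ be a solution. Say that $i$ \emph{accepts} $z$ if it reads $z$ with core in $L_i\cup\{\star_i\}$. By Lemma~\ref{lem:read} and~\eqref{eq:test}, every word is accepted by at most one type, and every word of load $1$ is accepted by exactly one. Let $R$ be the set of non-empty words over $\Sigma$ that no type accepts. It is regular, and all its members have load less than $1$.

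Choose complete deterministic finite automata as follows. For each type $i$, let $\mathcal A_i$ recognise the words over $B\cup\{0\}$ that belong to $L_i$ once their $0$s are deleted. Let $\mathcal A_R$ recognise $R$. By taking a product with $\mathcal D$, we may assume that the state of $\mathcal A_R$ determines that of $\mathcal D$. Name the states of each automaton by distinct integers in $\{1,\dots,n\}$. In each automaton, write $s_0$ for the initial state and $s\cdot c$ for the state reached from $s$ by the letter $c$.

We construct a labelled graph $H$ with a label-preserving homomorphism $\psi\colon H\to G$. Call a vertex of $G$ \emph{plain} if it is neither a reserve vertex nor one of the $m_i$. The graph $H$ contains the plain vertices and the edges between them, keeping only copy $0$ of each duplicated edge. For each automaton it also has vertices $(s,k)$, where $s$ is a state reached by a non-empty word and $0\le k\le n$. Those for $\mathcal A_i$ lie over $m_i$, and those for $\mathcal A_R$ lie over the corresponding reserve vertices. For each letter $c$ in the alphabet of the automaton, we add edges labelled $c$ as follows:
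\begin{equation}
\label{eq:counter}
\begin{aligned}
(s,0)&\to(s\cdot c,\ s)&&\text{over copy $1$,}\\
(s,k)&\to(s\cdot c,\ k-1)&&\text{over copy $0$, for $k\ge1$.}
\end{aligned}
\end{equation}
The automata are joined to the plain vertices by the following edges, which lie over copy $0$ whenever there is a choice.
\begin{itemize}
\item For $\mathcal A_i$ and each $b\in B$, there is an edge $p_i\to(s_0\cdot b,0)$ labelled $b$, and an edge $(s,k)\to q_i$ labelled $b$ whenever $s\cdot b$ is accepting.
\item For $\mathcal A_R$, there is an edge $r\to(s_0\cdot c,0)$ labelled $c$ for each $c\in\Sigma$, and an edge $(s,k)\to r$ labelled $\#$ whenever $s$ is accepting.
\end{itemize}
The last edges have images in $G$ because the words of $R$ have load less than $1$. To finish the construction, delete all vertices and edges of $H$ that lie on no excursion. Then $H$ is irreducible and has a loop at $r$.

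An excursion of type $i$ labelled $z\#$ exists in $H$ if and only if $i$ accepts $z$, and it is then unique. A reserve excursion labelled $z\#$ exists in $H$ if and only if $z\in R\cup\{\eps\}$, and it is then unique. Hence
\begin{equation}
\label{eq:unique}
\text{for each $z\in\Sigma^*$, exactly one excursion of $H$ is labelled $z\#$.}
\end{equation}
It follows that the labelling maps $X_H$ onto $Y$, and that a point with infinitely many $\#$s in both directions has exactly one preimage. Two distinct parallel paths in $H$ could be extended to two distinct paths from $r$ to $r$ with the same label. Cutting these after each $\#$ would contradict~\eqref{eq:unique}. So the labelling of $X_H$ is finite-to-one, by Lemma~\ref{lem:bounded}.

It remains to show that $\psi\colon X_H\to X$ is injective, for then $Z=\psi(X_H)$ is an SFT with the required properties. Let $x=\psi(\xi)$. Distinct edges leaving a vertex of $H$ have distinct images in $G$, so it is enough to recover from $x$ the vertex of $\xi$ at arbitrarily negative times. A plain vertex has only one preimage, so we are done if $x$ visits plain vertices at arbitrarily negative times. Otherwise, up to some time, $\xi$ stays among the vertices of a single automaton, and $x$ shows which automaton this is. By~\eqref{eq:counter}, the copy numbers of the edges of $x$ there form a concatenation of blocks $10^s$ with $1\le s\le n$. At the start of a block $10^s$ that is followed by a $1$, the path $\xi$ is at $(s,0)$. So $x$ determines $\xi$.
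\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Variants and corollaries}
\label{sec:variants}

\subsection{Codes without rigid periodic points}

We start from the sofic shift of lexicographically least paths, following Marcus, Petersen and Williams~\cite{MPW}. We then make sparse alterations whose spacing records the hidden state of a presentation of that shift. They play the role of the markers in Krieger's embedding theorem~\cite{Krieger}.

\begin{proof}[Proof of Theorem~\ref{thm:exists}]
The hypothesis and conclusion are invariant under conjugacy, so we may take $X=X_G$ with $\pi$ a labelling. Put $Y=\pi(X)$, and fix a total order on the edges of $G$. Call a finite path \emph{lonely} if no other path is parallel to it, and \emph{minimal} if it is lexicographically least among the paths parallel to it. Each property passes to subpaths. Each also defines a regular language, since a non-deterministic automaton reading a path can guess a different, or smaller, parallel path edge by edge.

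The rigid points are the points all of whose finite subpaths are lonely. They therefore form a sofic shift. A non-empty sofic shift has a periodic point, so there are no rigid points. By compactness there is $\ell\ge1$ such that no path of length $\ell$ is lonely. For each minimal path $\gamma$ of length $\ell$, fix a parallel path $\gamma^*\ne\gamma$. Note that $\gamma^*$ is not minimal.

Let $X_{\min}$ be the sofic shift of points all of whose finite subpaths are minimal. Every word of $Y$ labels a minimal path, so $\pi(X_{\min})=Y$ by compactness. By Lemma~\ref{lem:bounded}, $\pi$ is bounded-to-one on $X_{\min}$. Let $\theta\colon X_H\to X_{\min}$ be a right-resolving presentation, that is, a labelling of a graph $H$ by edges of $G$ in which distinct edges leaving a vertex have distinct labels. Then $\theta$ is also bounded-to-one.

Number the paths of length $3\ell$ in $H$ from $1$ to $n$, and let $g(\omega)$ be $3\ell$ times the number of $\omega$. Let $\Omega$ be the set of pairs $(\xi,S)$ in which $\xi\in X_H$, the set $S\subseteq\Z$ is unbounded in both directions, and the successor in $S$ of each $s\in S$ is
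\[
s+g\bigl(\xi_{[s-\ell,\,s+2\ell)}\bigr).
\]
The gaps in $S$ are at most $3\ell n$, so $\Omega$ is an SFT when $S$ is identified with its indicator sequence. Each $\xi$ has at least one $S$: run the successor rule from $-k$, and pass to a subsequential limit as $k\to\infty$. It has at most $3\ell n$, because $S$ meets every interval of that length and each element of $S$ determines all later ones.

Define $\psi(\xi,S)\in X$ by taking $\theta(\xi)$ and, for each $s\in S$, replacing the subpath $\gamma$ on $[s,s+\ell)$ by $\gamma^*$. Then $\psi$ is a sliding block code, and $\pi\psi(\xi,S)=\pi\theta(\xi)$. So $\pi\psi\colon\Omega\to Y$ is bounded-to-one and onto. We show that $\psi$ is injective, so that $\psi(\Omega)$ is a finite-to-one restriction.

Let $x=\psi(\xi,S)$, and put
\[
D=\{k\in\Z: x_{[k,k+\ell)}\text{ is not minimal}\},\qquad D_s=D\cap(s-\ell,s+\ell)\quad(s\in S).
\]
Then $s\in D_s$, and $D$ is the union of the sets $D_s$. The gaps in $S$ are at least $3\ell$, so different sets $D_s$ are at distance greater than $\ell$. Thus the $D_s$ are the connected components of $D$ when we join points at distance less than $\ell$. These components depend only on $x$.

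Suppose that also $x=\psi(\xi',S')$. Each component $C$ contains exactly one $s\in S$ and one $s'\in S'$, and $|s-s'|<\ell$. The gaps that follow $s$ in $S$ and $s'$ in $S'$ therefore differ by less than $2\ell$. Both are multiples of $3\ell$, so they are equal, and hence
\begin{equation}
\label{eq:windows}
\xi_{[s-\ell,\,s+2\ell)}=\xi'_{[s'-\ell,\,s'+2\ell)}.
\end{equation}
The only alteration that meets $[s-\ell,s+2\ell)$ is the one at $s$. So the left side of~\eqref{eq:windows} determines the word $x_{[s-\ell,s+2\ell)}$, and with it the set $C-s$. The right side determines $C-s'$ by the same rule. Thus $C-s=C-s'$, and $s=s'$ since $C$ is finite and non-empty.

We have shown that $S=S'$. The points $\theta(\xi)$ and $\theta(\xi')$ agree on the altered intervals by~\eqref{eq:windows}, and elsewhere they both agree with $x$. Also $\xi$ and $\xi'$ agree at arbitrarily negative times, again by~\eqref{eq:windows}. Since $\theta$ is right-resolving, $\xi=\xi'$.
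\end{proof}

\subsection{Codes between full shifts}

\begin{proof}[Proof of Corollary~\ref{cor:full}]
Let $\pi\colon X\to\Lambda^\Z$ be as in Section~\ref{ss:graph}. We compute a surjective code $\Pi\colon\{0,1,2\}^\Z\to\{0,1\}^\Z$ that has a finite-to-one restriction if and only if $\pi$ does.

Number the edges of $G$ from $1$ to $E$, identify $\Sigma$ with $\{1,\dots,|\Sigma|\}$, and put $m=E+|\Sigma|+4$. For $a\in\Sigma$ define the codeword
\[
c(a)=11\,0^a\,1\,0^{m-a-3}.
\]
A codeword ends in $0$ and contains $11$ only at its start, so two occurrences of codewords cannot overlap. Each $y\in\{0,1\}^\Z$ therefore splits into \emph{tiles}, namely the occurrences of codewords and the single symbols left over. Replace each tile $c(a)$ by $a$ and each leftover symbol by $\#$, giving index $0$ to the tile that covers coordinate $0$. Call the result $\bar y\in\Lambda^\Z$.

For $x\in X$ with $\pi(x)=\bar y$, define $\langle y,x\rangle\in\{0,1,2\}^\Z$ by changing, in each codeword tile of $y$, the $j$th zero to a $2$, where $j$ is the number of the corresponding edge of $x$. We recover $y$ by applying the one-block map $\kappa$ that changes $2$ to $0$. The edge at a leftover tile is the unique edge labelled $\#$ that leaves the current vertex. That vertex is $r$ if the previous tile is also a leftover, and otherwise is the end of the edge named in the previous tile. So the tiles and the edges of $x$ can all be read from $\langle y,x\rangle$ within a bounded window. It follows that for each SFT $Z\subseteq X$ the set
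\[
Z'=\bigl\{\langle y,x\rangle: y\in\{0,1\}^\Z,\ x\in Z,\ \pi(x)=\bar y\bigr\}
\]
is an SFT. In particular, we can compute a finite list $\mathcal F$ of forbidden words for $X'$. Define
\[
\Pi(\zeta)_k=
\begin{cases}
1&\text{if a word of $\mathcal F$ begins in $\zeta$ at $k$, $k+1$ or $k+2$,}\\
\kappa(\zeta_k)&\text{otherwise.}
\end{cases}
\]
Then $\Pi\langle y,x\rangle=y$, so $\Pi$ is onto, and $\Pi(\zeta)$ contains $111$ whenever $\zeta\notin X'$.

The preimages of $y$ in $Z'$ correspond to the preimages of $\bar y$ in $Z$. So if $Z$ is a finite-to-one restriction of $\pi$, then $Z'$ is one of $\Pi$.

Conversely, let $V$ be a finite-to-one restriction of $\Pi$. Put $c(\#)=0$ and extend $c$ to $\Lambda^\Z$ by concatenation, with $c(v_0)$ beginning at coordinate $0$. For $v\in\Lambda^\Z$ we have $\overline{c(v)}=v$, and $c(v)$ does not contain $111$. So the preimages of $c(v)$ under $\Pi$ all lie in $X'$, and are exactly the points $\iota(x)=\langle c(\pi(x)),x\rangle$ with $\pi(x)=v$. The map $\iota$ is injective and substitutes a fixed non-empty word for each edge. Hence $Z=\iota^{-1}(V)$ is an SFT, and the preimages of $v$ in $Z$ correspond to the preimages of $c(v)$ in $V$. Thus $Z$ is a finite-to-one restriction of $\pi$.
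\end{proof}

\subsection{Almost invertibility, entropy and memory}

\begin{proof}[Proof of Corollary~\ref{cor:related}]
We use two standard facts about a factor code on an irreducible SFT. It is finite-to-one if and only if it preserves topological entropy, if and only if it has no diamonds~\cite[Theorem~8.1.16]{LM}. It is finite-to-one if it is almost invertible~\cite[Proposition~9.2.2]{LM}. Note also that if an SFT maps onto the full shift $Y$, then so does one of its irreducible components. Indeed, a preimage of a doubly transitive point eventually stays in one component, whose image then contains every word.

For the codes of Section~\ref{ss:graph}, a finite-to-one restriction gives (a) by Propositions~\ref{prop:only} and~\ref{prop:if}. By the facts just stated, (a) implies (b), and (b) gives a finite-to-one restriction. Property (c) is equivalent to the existence of a finite-to-one restriction by~\cite[Propositions~4.2 and~4.3]{HMW}. So all three properties are undecidable.

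If there is a finite-to-one restriction of memory $N$, then there is an irreducible one. There are only finitely many irreducible SFTs of memory $N$ in $X$. For each of them we can decide whether $\pi$ is onto and whether it has a diamond. A computable bound on $N$ would therefore contradict Theorem~\ref{thm:main}.
\end{proof}

\section{Examples}
\label{sec:examples}

Example~\ref{ex:triangle} isolates the reason why a Markov lift can exist without a finite-to-one restriction. Example~\ref{ex:bit} applies Theorem~\ref{thm:exists}. In Example~\ref{ex:bicyclic} the constraints~\eqref{eq:test} are consistent, and a restriction fails to exist only because they have no regular solution.

\begin{example}[A Markov lift but no finite-to-one restriction]
\label{ex:triangle}
Take four vertices $r,p_1,p_2,p_3$, with a loop $e$ labelled $\#$ at $r$ and a loop $e_i$ labelled $0$ at each $p_i$. From $r$ to $p_i$ put an edge $f_i$ labelled $b$ and an edge labelled $\star_i$. For each two-element set $t\subset\{1,2,3\}$ and each $i\in t$, put an edge from $p_i$ to $r$ labelled~$t$.

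The labels of the excursions from $r$ are $\#$, the words $b0^kt$, and the words $\star_i0^kt$ with $i\in t$. They form a prefix code with one word of length $1$ and nine of each greater length. Since $\frac14+9\sum_{k\ge2}4^{-k}=1$, the image shift has entropy $\log4$, and its measure of maximal entropy concatenates independent excursion labels, giving probability $4^{-k}$ to each one of length $k$.

At $r$, give probability $\frac14$ to $e$, probability $\frac1{12}$ to each $f_i$, and probability $\frac16$ to each edge labelled $\star_i$. At $p_i$, give probability $\frac14$ to $e_i$ and $\frac38$ to each of the two exits. Then $b0^kt$ and $\star_i0^kt$ both have probability $4^{-k-2}$. So this fully supported Markov chain is a lift of the measure of maximal entropy.

Suppose that there were a finite-to-one restriction, of memory $N$. The points $\#^\infty\star_i0^Nt\,\#^\infty$ with $i\in t$ have unique preimages, so every exit is admissible between $e_i^N$ and $e^N$. Let $J$ be the set of $i$ for which $e^Nf_ie_i^N$ is admissible. As in the proof of Proposition~\ref{prop:only}, the point $\#^\infty b0^Nt\,\#^\infty$ has exactly one preimage in the restriction. So $|J\cap t|=1$ for each of the three sets $t$. Adding these equations gives $2|J|=3$, which is impossible.
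\end{example}

\begin{example}[One spare bit]
\label{ex:bit}
Let $\pi\colon X\to Y$ be any factor code on an SFT, and consider the code $(x,\omega)\mapsto\pi(x)$ on $X\times\{0,1\}^\Z$. Changing one coordinate of $\omega$ does not affect the image, so no point is rigid. By Theorem~\ref{thm:exists} this code has a finite-to-one restriction. In particular, if step (G5) duplicated every edge, then the answer in Section~\ref{sec:proof} would be positive for every quotient system.
\end{example}

\begin{example}[Consistent constraints with no regular solution]
\label{ex:bicyclic}
Let $A=\{a,b,c\}$, take the relations
\[
ab=c,\qquad ca=a,\qquad ac=a,\qquad cb=b,\qquad bc=b,
\]
and let $u_0=ba$ and $v_0=c$. In any semigroup satisfying these relations, $a$ and $b$ generate a monoid with identity $c$. In a finite monoid a one-sided inverse is two-sided, so~\eqref{eq:separate} cannot hold. The associated code therefore has no finite-to-one restriction.

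On the other hand, the bicyclic monoid satisfies the relations and has $ba\ne c$. The construction in Proposition~\ref{prop:systems}, applied to this infinite monoid, gives languages that satisfy every instance of~\eqref{eq:test} but are not all regular. So, unlike in Example~\ref{ex:triangle}, no set of instances of~\eqref{eq:test} is contradictory.
\end{example}

\begin{thebibliography}{99}

\bibitem{BT}
M.~Boyle and S.~Tuncel.
Infinite-to-one codes and Markov measures.
\emph{Trans. Amer. Math. Soc.}, 285:657--684, 1984.

\bibitem{CHR}
E.~T. Crane, A.~E. Holroyd, and E.~G. Russell.
Coupling Markov chains with a common image chain.
arXiv:2604.12853, 2026.

\bibitem{Gurevich}
Y.~Gurevich.
The word problem for some classes of semigroups (in Russian).
\emph{Algebra i Logika}, 5:25--35, 1966.

\bibitem{HMW}
G.~Han, B.~Marcus, and C.~Wu.
Markov capacity for factor codes with an unambiguous symbol.
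arXiv:2210.12251, 2022.

\bibitem{Krieger}
W.~Krieger.
On the subsystems of topological Markov chains.
\emph{Ergodic Theory Dynam. Systems}, 2:195--202, 1982.

\bibitem{LM}
D.~Lind and B.~Marcus.
\emph{An Introduction to Symbolic Dynamics and Coding}.
Cambridge University Press, 1995.

\bibitem{MacDonald}
S.~MacDonald.
Encoding subshifts through sliding block codes.
arXiv:2210.08150, 2022.

\bibitem{MPW}
B.~Marcus, K.~Petersen, and S.~Williams.
Transmission rates and factors of Markov chains.
In \emph{Conference in Modern Analysis and Probability}, volume~26 of \emph{Contemp. Math.}, pages 279--293. Amer. Math. Soc., 1984.

\bibitem{Parry}
W.~Parry.
Intrinsic Markov chains.
\emph{Trans. Amer. Math. Soc.}, 112:55--66, 1964.

\bibitem{Post}
E.~L. Post.
Formal reductions of the general combinatorial decision problem.
\emph{Amer. J. Math.}, 65:197--215, 1943.

\bibitem{ST}
V.~Salo and I.~T\"orm\"a.
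Category theory of symbolic dynamics.
\emph{Theoret. Comput. Sci.}, 567:21--45, 2015.

\end{thebibliography}

\end{document}
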